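\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\ee}{\mathbf e}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\cm}{cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Central values of Picard modular forms]{Non-vanishing of central
$L$-values\\ of Picard modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

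\begin{abstract}
We prove that the $L$-function of every genuine Picard eigenform of level
$\sqrt{-3}$ and weight $(j,k)$ with $k\geq 3$ is non-zero at the center
after twisting by the $r$th power of the Hecke character of the Fermat
cubic, for every $r\equiv 1 \pmod 6$ with $r>2j$. Up to a common factor
these central values are the squares of the eigenvalues of an explicit
integral matrix, and this matrix is invertible modulo $3$. For forms with a
character one congruence class has to be excluded, and in that class we
exhibit a central zero of order at least two.
\end{abstract}

\maketitle

\section{Introduction}
A self-dual $L$-function vanishes at its center if the sign of the functional
equation is $-1$. If the sign is $+1$ one expects the central value to be
non-zero most of the time, but it is seldom possible to prove this for every
member of an infinite family. The classical examples come from Hecke
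characters of imaginary quadratic fields. Rohrlich \cite{Rohrlich} dealt with
canonical characters, and Greenberg \cite{Greenberg} showed that among the
odd powers of the character of a CM elliptic curve only finitely many
have sign $+1$ and a central zero. Rodriguez Villegas and Zagier \cite{RVZ}
wrote such central values as squares of Taylor coefficients of theta
functions, so that non-vanishing can be read off from a congruence for
these coefficients. Yang \cite{Yang} derived formulas of this type from the
theta correspondence for unitary groups in one variable.

One may ask the same question for unitary groups in three variables, that is,
for Picard modular forms. The $L$-functions now have degree $6$ over $\QQ$,
and the non-vanishing results that we know of are of another kind.
Jiang and Zhang \cite{JZ} show that for a given cuspidal representation with
generic parameter some twist by a character has a non-zero central value.
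Michel, Ramakrishnan and Yang \cite{MRY} average over a family of
representations of $\UU(2,1)$ and find many non-zero central values for
$\UU(2,1)\times \UU(1,1)$. Neither method decides the question for a given
form and a given twist.

In this paper we decide it for Picard's group $\Gamma[\sqrt{-3}]$ and an
explicit infinite set of twists. Let $\psi$ be the Hecke character of
$\QQ(\sqrt{-3})$ with $\psi((\alpha))=\alpha/|\alpha|$ for
$\alpha\equiv 1\pmod 3$. Let $f$ be a cuspidal Hecke eigenform on
$\Gamma[\sqrt{-3}]$ of weight $(j,k)$ with $k\geq 3$ that is genuine, meaning
that it is not a lift from a smaller group. We prove that
$$
L(1/2,f\times\psi^r)\neq 0\qquad
\text{for all $r\equiv 1\ (\mathrm{mod}\ 6)$ with $r>2j$.}
$$
In particular, $L(1/2,f\times\psi)\neq 0$ for every genuine scalar-valued
eigenform of weight at least $3$. Moreover, for two such forms of the same
weight the quotient of the central values is a unit at all primes above $3$.

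The full statement, Theorem \ref{main}, also covers forms with a character
$\det^l$, except when $j\equiv 2$ and $l\equiv 1 \pmod 3$. This exception
cannot be removed. We show that there is a genuine eigenform of weight
$(2,5)$ and character $\det$ for which $L(s,f\times\psi^7)$ has sign $+1$ and
vanishes at $s=1/2$.

The proof replaces modular forms by invariants. The genuine eigenforms can be
moved to a definite unitary group of class number one, where they become
relative invariants of a group of order $27$ in a representation $V_\lambda$
of $\GL_3$. The theta lift from this unitary group to itself has the kernel
$$
\Theta(z)=\prod_{i}Y(z_{ii})\prod_{i\neq j}X(z_{ij}),
$$
with $z$ a $3\times 3$ matrix and $X,Y$ theta functions on the Fermat cubic.
It acts on the invariants through an integral matrix $\kappa$, and by the
Rallis inner product formula the eigenvalues of $\kappa^2$ are proportional
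to the central values. This is a matrix version of the formula of Rodriguez
Villegas and Zagier. The main point is that modulo $3$ the matrix $\kappa$ is
given by one differential operator of order six on $\GL_3$, the same for all
$\lambda$. Steinberg's tensor product theorem then reduces its invertibility
to five small calculations, which we do by hand.

\tableofcontents

\section{Picard modular forms}\label{sec-picard}
We start by fixing the notation. Let $F=\QQ(\delta)\subset\CC$ with
$\delta=i\sqrt3$. Its ring of integers is $O=\ZZ[\rho]$ with
$\rho=e^{2\pi i/3}$, and we write $\Tr$ and $N$ for the trace and norm to
$\QQ$. Let $G$ be the unitary group of the form
$$
h(z)=z_1\bar z_1+z_2\bar z_2-z_3\bar z_3
$$
on $O^3$, with standard basis $e_1,e_2,e_3$. The Picard modular group is
$\Gamma=G(\ZZ)$, and $\Gamma[\sqrt{-3}]$ consists of its elements that are
congruent to $1$ modulo $\delta$.

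Let $j\geq 0$, $k$ and $l$ be integers. A modular form of weight $(j,k)$ and
character $\det^l$ is a holomorphic function $f(z,w)$ on
$\{z\in\CC^3: h(z)<0\}\times\CC^3$ such that
$$
f(az,bw+cz)=a^{-k}b^jf(z,w),\qquad f(gz,gw)=\det(g)^lf(z,w)
$$
for $a,b\in\CC^\times$, $c\in\CC$ and $g\in\Gamma[\sqrt{-3}]$. For $j=0$ this
is a scalar-valued form on the $2$-ball, and in general it is a form with
values in $\Sym^j(\CC^2)$. We write $S_{j,k,l}$ for the space of cusp forms.
It is zero unless $j\equiv k\pmod 3$. We always assume $k\geq 3$.

By strong approximation the function
$g\mapsto\det(g)^{-l}f(ge_3,ge_1)$ on $G(\RR)$ extends to an automorphic form
on $G(\Ad)$ that is invariant under the principal congruence subgroup of
level $\delta$. An eigenform is a non-zero element of $S_{j,k,l}$ that is an
eigenvector of the Hecke operators at all primes $p\neq3$. An irreducible
constituent $\pi=\pi_\infty\otimes\pi_f$ of the representation that it
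generates is cuspidal, and $\pi_\infty$ is the holomorphic discrete series
with infinitesimal character
$$
(n_1,n_2,n_3)=(j-l,\,-1-l,\,1-k-l). \eqno(1)
$$
Here $(n_1,n_2,n_3)$ denotes the infinitesimal character of the representation
of $\GL_3$ with highest weight $(n_1-1,n_2,n_3+1)$. Conversely, a cuspidal
representation with this component at infinity and with a fixed vector of
level $\delta$ comes from an eigenform.

By Rogawski \cite{Rogawski} the representation $\pi$ has a base change $\Pi$
to $\GL_3(\Ad_F)$, whose dual is its Galois conjugate. The normalization is
the standard one: twisting $\pi$ by $\nu\circ\det$ twists $\Pi$ by
$x\mapsto\nu(x/\bar x)$. We call $f$ and $\pi$ \emph{genuine} if $\Pi$ is
cuspidal. In that case $\Pi_\infty$ is induced from the characters
$(z/\bar z)^{n_i}$. The other eigenforms are lifts from unitary groups in one
and two variables.

Since $F$ has class number one and $O^\times\to(O/3)^\times$ is bijective, a
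Hecke character of $F$ of conductor dividing $3$ is determined by its
component at infinity, and this component is arbitrary. We let $\psi$ be the
character of conductor $3$ with $\psi_\infty(z)=|z|/z$. Its restriction to
$\Ad^\times$ is the quadratic character $\eta$ of $F/\QQ$, and
$L(s-1/2,\psi)$ is the $L$-function of the Fermat cubic. For odd $r$ we put
$$
L(s,f\times\psi^r)=L(s,\pi\times\psi^r)=L(s,\Pi\otimes\psi^r),
$$
the Euler product being taken over the primes not dividing $3$. For genuine
$f$ the omitted factors at $\delta$ and $\infty$ are finite and non-zero at the
center $s=1/2$, so they do not affect the order of vanishing.

Hecke eigenvalues of scalar-valued forms on $\Gamma[\sqrt{-3}]$ were computed
by Finis \cite{Finis}. Vector-valued forms were constructed by Cl\'ery and van
der Geer \cite{CvdG1}. For dimension formulas and for a description of the
lifts we refer to Bergstr\"om and van der Geer \cite{BvdG}.

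\section{A definite unitary group}\label{sec-definite}
Let $H$ be the unitary group of the form
$z_1\bar z_1+z_2\bar z_2+z_3\bar z_3$, so that $H(\RR)=\UU(3)$. We write
$O_p=O\otimes\ZZ_p$. Let $K=\prod_pK_p\subset H(\Ad_f)$ be the group of
elements that stabilize $O_p^3$ for all $p$ and are congruent to $1$ modulo
$\delta$. Let $D\cong\mu_3^3$ be the group of diagonal matrices whose entries
are third roots of unity.

\begin{lemma}\label{classnumber}
We have $H(\Ad_f)=H(\QQ)K$ and $H(\QQ)\cap K=D$.
\end{lemma}
\begin{proof}
A positive definite unimodular Hermitian $O$-lattice of rank $3$ is isomorphic
to the standard one, see Feit \cite{Feit}. Hence $H(\Ad_f)=H(\QQ)K^0$, with
$K^0$ the full stabilizer of the lattice. The quotient $K^0/K$ embeds in the
orthogonal group of $x_1^2+x_2^2+x_3^2$ over $\FF_3$. The only vectors of norm
$1$ for this form are the $\pm e_i$. So this group consists of signed
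permutation matrices, and these lift to $H(\QQ)\cap K^0$. Finally,
$H(\QQ)\cap K^0$ is the group of monomial matrices with entries in $O^\times$,
and this gives the second statement.
\end{proof}

For every $p$ we can solve $N(a)+N(b)=-1$ in $O_p$. Therefore $-h$ is
equivalent over $O_p$ to the definite form. This identifies $G(\Ad_f)$ with
$H(\Ad_f)$ and the principal congruence subgroup of level $\delta$ with $K$.

We need the following results of Rogawski \cite[Chapters 13 and 14]{Rogawski}.
An automorphic representation $\pi$ of $H(\Ad)$ also has a base change $\Pi$,
and we use the notation $L(s,\pi\times\psi^r)$ and the word genuine as before.
If $\pi$ is genuine, or if no two of the $n_i$ differ by $1$, the local
components of $\Pi$ are the local base changes of those of $\pi$.

\begin{theorem}[Rogawski]\label{transfer}
Let $\pi_\infty\otimes\pi_f$ be a genuine cuspidal representation of $G(\Ad)$
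or of $H(\Ad)$ with $\pi_\infty$ in the discrete series. If $\pi'_\infty$ is a
discrete series representation of $G(\RR)$ or of $H(\RR)$ with the same
infinitesimal character, then $\pi'_\infty\otimes\pi_f$ is a cuspidal
representation of the corresponding group, with the same base change.
\end{theorem}

We now describe the automorphic forms on $H$. From here until Theorem
\ref{main} we fix an integer $r\equiv1\pmod 6$ and put
$$
\chi=\psi^r,\qquad t=(r-3)/2,\qquad\text{so that}\quad t\equiv 2\pmod 3 .
$$
For a rational representation $V$ of $\GL_3$, over any ring, we let $V^\circ$
be the sum of the weight spaces for the weights $\mu\equiv(2,2,2)\pmod 3$.
Over $\CC$ this is the subspace on which $D$ acts by $\det^2$.

Let $\lambda=(\lambda_1\geq\lambda_2\geq\lambda_3\geq0)$, and let $V_\lambda$
be the irreducible complex representation with highest weight $\lambda$. We
give it a $\UU(3)$-invariant inner product, linear in the first variable. An
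automorphic representation $\pi$ of $H(\Ad)$ is said to be of \emph{type}
$\lambda$ if $\pi_f^K\neq0$ and $\pi_\infty\cong V_\lambda^\vee\otimes\det^t$.
For $v\in V_\lambda^\circ$ and $w\in V_\lambda$ the function
$$
f_{v,w}(g)=\det(g)^t\langle v,gw\rangle \qquad (g\in\UU(3)) \eqno(2)
$$
is left invariant under $D$. By Lemma \ref{classnumber} it extends uniquely to
a function on $H(\QQ)\backslash H(\Ad)/K$. By the Peter--Weyl theorem these
functions span the $K$-invariant forms in the representations of type
$\lambda$. Decomposing the space of automorphic forms into irreducible
representations we thus get an orthogonal decomposition
$$
V_\lambda^\circ=\bigoplus_{\pi \text{ of type }\lambda}V_\pi,
\qquad V_\pi\cong\pi_f^K,
$$
with $f_{v,w}\in\pi$ for $v\in V_\pi$.

\section{Theta functions on the Fermat cubic}\label{sec-theta}
Let $\sigma$ be the Weierstrass sigma function of the lattice $O$ and put
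$\gamma=2\pi/\sqrt3$. For $\alpha\in O$ and $\epsilon\in O^\times$ we have
$$
\sigma(u+\alpha)=(-1)^{N(\alpha)}e^{\gamma\bar\alpha(u+\alpha/2)}\sigma(u),
\qquad \sigma(\epsilon u)=\epsilon\,\sigma(u). \eqno(3)
$$
Let $\xi=1/\delta$. With a constant $b\neq0$, to be fixed in a moment, we set
$$
X(u)=\sigma(bu)/b,\qquad
Y(u)=e^{-\gamma\bar\xi bu}\,\sigma(bu+\xi)/\sigma(\xi).
$$
Up to normalization these are the theta functions of Finis \cite{Finis}. Since
$\rho\xi\equiv\xi$ modulo $O$, formula (3) gives $Y(\rho u)=Y(u)$. So we can
write
$$
X(u)=\sum_{n\equiv1\,(6)}x_n\frac{u^n}{n!},\qquad
Y(u)=\sum_{n\equiv0\,(3)}y_n\frac{u^n}{n!}
$$
with $x_1=y_0=1$, and we let the other $x_n$ and $y_n$ be zero. The quotients
$\sm(u)=X(u)/Y(u)$ and $\cm(u)=Y(-u)/Y(u)$ are the elliptic functions of Dixon
\cite{Dixon}. We recall the proof of their differential equations.

\begin{lemma}\label{ode}
For a suitable choice of $b$ we have
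$$
\sm'=\cm^2,\qquad \cm'=-\sm^2,\qquad (Y'/Y)'=\sm\cdot\cm .
$$
\end{lemma}
\begin{proof}
We describe zeros and poles in the variable $bu$, modulo $O$. By (3) a
translation by a period multiplies $\sm$ by a third root of unity and $\cm$ by
its square. So $\sm^3$, $\cm^3$, $\sm\cdot\cm$ and $\sm'/\cm^2$ are elliptic
functions. Both $\sm$ and $\cm$ have a simple pole at $-\xi$ and no other pole,
and they have simple zeros at $0$ and $\xi$ respectively.

The function $1-\cm^3$ vanishes to order at least $3$ at the origin, since
$\cm(\rho u)=\cm(u)$. Hence $1-\cm^3=a\sm^3$ with $a\neq0$. The constant $a$ is
proportional to $b^3$, and we choose $b$ such that $a=1$. Differentiation gives
$\sm'/\cm^2=-\cm'/\sm^2$. This function has no poles and equals $1$ at the
origin, which proves the first two equations.

Next, $(Y'/Y)'=-b^2\wp(bu+\xi)$, and $\wp$ vanishes at $\pm\xi$. So $(Y'/Y)'$
has the same divisor as $\sm\cdot\cm$. By the first two equations the residues
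$a_1,a_2$ of $\sm,\cm$ at a pole satisfy $-a_1=a_2^2$ and $a_2=a_1^2$, hence
$a_1a_2=-1$. The leading coefficient of $(Y'/Y)'$ at that pole is $-1$ as well.
\end{proof}

We fix $b$ as in the lemma. The first coefficients are
$$
x_1,x_7,x_{13}=1,\,6,\,-216,\qquad
y_0,y_3,y_6,y_9,y_{12}=1,\,1,\,-2,\,-8,\,-152 ;
$$
see \cite[Section 15]{CvdG2}, where they are given in another normalization.

\begin{proposition}\label{congruence}
The $x_n$ and $y_n$ are integers. We have $x_n\equiv0\pmod3$ for $n>1$, and
$y_{3m}\equiv1\pmod 3$ for all $m\geq0$.
\end{proposition}
\begin{proof}
For a commutative ring $R$ consider the ring of Hurwitz series
$\sum a_nu^{[n]}$ with $a_n\in R$, in which
$u^{[m]}u^{[n]}=\binom{m+n}{n}u^{[m+n]}$ and $(u^{[n]})'=u^{[n-1]}$. The system
$$
S'=C^2,\qquad C'=-S^2,\qquad T'=SC,\qquad Y'=TY
$$
has a unique solution $(S,C,T,Y)$ in this ring with constant terms $(0,1,0,1)$,
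because it expresses each coefficient as an integral polynomial in the earlier
ones. For $R=\CC$ and $u^{[n]}=u^n/n!$ the solution is $(\sm,\cm,Y'/Y,Y)$ by
Lemma \ref{ode}. So its coefficients are integers, and its reduction modulo $3$
is the solution for $R=\FF_3$.

Over $\FF_3$ put $E=\sum_m u^{[3m]}$. We have $u^3=0$, $u^{[2]}=-u^2$ and
$u^{[2]}u^{[3m]}=u^{[3m+2]}$. Hence $E'=-u^2E$. Also $(E^3)'=0$, so $E^3=1$.
These relations show that
$$
(S,C,T,Y)=(uE^2,\,E,\,-u^2,\,E)
$$
solves the system. Therefore $Y\equiv E$ and $X=SY\equiv u$ modulo $3$.
\end{proof}

\section{An integral operator}\label{sec-operator}
For a $3\times3$ matrix $z=(z_{ij})$ we put
$$
\Theta(z)=\prod_iY(z_{ii})\prod_{i\neq j}X(z_{ij})=\sum_Ac_A\frac{z^A}{A!},
\qquad c_A=\prod_iy_{a_{ii}}\prod_{i\neq j}x_{a_{ij}} .
$$
Here $A=(a_{ij})$ runs over the matrices with entries in $\ZZ_{\geq0}$, and
$z^A=\prod z_{ij}^{a_{ij}}$ and $A!=\prod a_{ij}!$. We write $\Theta_d$ for the
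homogeneous part of degree $d$.

On a polynomial representation $V$ of $\GL_3$ the matrix $z$ acts as a finite
sum $\sum_Az^A\,\xi_A$ with $\xi_A\in\mathrm{End}(V)$. The operator $\xi_A$ maps
the weight space given by the column sums of $A$ to the one given by the row
sums, and it kills the other weight spaces. We define
$$
\kappa=\sum_Ac_A\,\xi_A\in\mathrm{End}(V).
$$
If $c_A\neq0$ then all row and column sums of $A$ are congruent to $2$ modulo
$3$. So $\kappa$ preserves $V^\circ$.

\begin{lemma}\label{selfadjoint}
The operator $\kappa$ on $V_\lambda$ is self-adjoint. With $d=|\lambda|$ there
is a constant $c>0$ such that
$$
\int_{\UU(3)}\overline{\Theta_d(g)}\,gw\,dg=c\,\kappa w
\qquad\text{for all $w\in V_\lambda$.}
$$
\end{lemma}
\begin{proof}
The adjoint of $z$ on $V_\lambda$ is the conjugate transpose of $z$. So the
adjoint of $\xi_A$ is $\xi_{A'}$, with $A'$ the transpose of $A$. Since
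$c_{A'}=c_A$ is real, $\kappa$ is self-adjoint.

Give the polynomials in $z$ the inner product for which the monomials are
orthogonal with $\langle z^A,z^A\rangle=A!$. It is invariant under
$\UU(3)\times\UU(3)$, and so is the inner product of $L^2(\UU(3))$. The matrix
coefficients of $V_\lambda$ form an irreducible representation of this group
that occurs once in the polynomial ring. So the two inner products are
proportional if one of the arguments is such a matrix coefficient. Pairing
$\sum z^A\xi_A$ with $\Theta_d$ gives $\kappa$ for the first inner product and
the integral for the second.
\end{proof}

To study $\kappa$ modulo $3$ we introduce a simpler operator. Let
$$
P=z_{12}z_{23}z_{31},\qquad Q=z_{13}z_{32}z_{21},
$$
so that $PQ$ is the product of the six off-diagonal variables. We define $\Xi$
as the coefficient of the monomial $PQ$ in the action of the matrix $z$ with
$z_{11}=z_{22}=z_{33}=1$. It preserves the weight spaces and commutes with the
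permutation matrices. On the space of weight $\mu$ it equals $\xi_A$, where
$a_{ij}=1$ for $i\neq j$ and $a_{ii}=\mu_i-2$. For a representation $V$ over
$\ZZ$ Proposition \ref{congruence} therefore gives
$$
\kappa\equiv\Xi\pmod 3\qquad\text{on $V^\circ$.} \eqno(4)
$$

We calculate $\Xi$ on the representations
$$
N_{a,c}=\Sym^a(\ZZ^3)\otimes\Sym^a(\wedge^2\ZZ^3)\otimes{\det}^c
\qquad(0\leq a,c\leq2).
$$

\begin{lemma}\label{five}
The module $N_{a,c}^\circ$ is zero except in the five cases of the following
table, which also gives the determinant of $\Xi$ on it.
\end{lemma}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(a,c)$ & weights, up to permutation & rank & $\det\Xi$\\
\hline
$(0,2)$ & $(2,2,2)$ & $1$ & $2$\\
$(1,1)$ & $(2,2,2)$ & $3$ & $2$\\
$(2,0)$ & $(2,2,2)$ & $6$ & $-64$\\
$(2,1)$ & $(5,2,2)$ & $3$ & $-64$\\
$(2,2)$ & $(5,5,2)$ & $3$ & $0$\\
\hline
\end{tabular}
\end{center}

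\begin{proof}
On the basis $f_1=e_2\wedge e_3$, $f_2=e_3\wedge e_1$, $f_3=e_1\wedge e_2$ the
matrix $z$ acts by its matrix of cofactors $(C_{ij})$. The basis vector
$e^\alpha\otimes f^\beta$ of $N_{a,c}$ has weight $\alpha-\beta+(a+c)(1,1,1)$.
The entries of $\alpha-\beta$ are congruent modulo $3$ only if $\alpha=\beta$,
or if $a=2$ and $\alpha-\beta$ is a permutation of $\pm(2,-1,-1)$. This gives
the first three columns. To calculate $\Xi$ on the weight $\mu$ we may put
$z_{ii}=0$ whenever $\mu_i=2$, because then $a_{ii}=0$.

In the first three cases we thus take $z$ with zero diagonal. Then
$\det z=P+Q$, and the products $m_{ij}=z_{ij}C_{ij}$ are given by
$$
(m_{ij})=\begin{pmatrix}0&P&Q\\ Q&0&P\\ P&Q&0\end{pmatrix}.
$$
For $(0,2)$ we need the coefficient of $PQ$ in $(P+Q)^2$, which is $2$. For
$(1,1)$ the matrix coefficients on the vectors $e_i\otimes f_i$ are
$m_{ij}(P+Q)$. So $\Xi$ has zeros on the diagonal and ones elsewhere, and its
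determinant is $2$.

For $(2,0)$ we use the basis $p_i=e_i^2\otimes f_i^2$ and
$q_i=e_je_k\otimes f_jf_k$ with $\{i,j,k\}=\{1,2,3\}$. The coefficients of
$p_i$ in $zp_j$, of $p_i$ in $zq_j$, and of $q_i$ in $zp_j$ are
$$
m_{ij}^2,\qquad \prod_{j'\neq j}m_{ij'},\qquad 4\prod_{i'\neq i}m_{i'j}.
$$
Hence $\Xi$ has the block form
$\left(\begin{smallmatrix}0&1_3\\ 4\cdot1_3&*\end{smallmatrix}\right)$, with
determinant $-64$.

In the last two cases the weight spaces have rank one. Write
$s_{ij}=z_{ij}z_{ji}$, so that $s_{12}s_{13}s_{23}=PQ$. For $(2,1)$ take the
vector $e_1^2\otimes f_2f_3$ and give $z$ the diagonal $(1,0,0)$. The matrix
coefficient is
$$
(C_{22}C_{33}+C_{23}C_{32})\det z=(2s_{12}s_{13}+s_{23}-P-Q)(P+Q-s_{23}),
$$
and $PQ$ occurs in it with coefficient $-2-2=-4$. For $(2,2)$ take
$e_1e_2\otimes f_3^2$ and the diagonal $(1,1,0)$. The matrix coefficient is
$$
(1+s_{12})(1-s_{12})^2(P+Q-s_{13}-s_{23})^2,
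$$
and $PQ$ occurs with coefficient $2-2=0$. So $\Xi$ is the scalar $-4$ in the
fourth case and the scalar $0$ in the fifth.
\end{proof}

\begin{proposition}\label{invertible}
Suppose that $\lambda\not\equiv(0,1,2)\pmod 3$. Then the eigenvalues of
$\kappa$ on $V_\lambda^\circ$ are algebraic integers that are units at all
primes above $3$. In particular, $\kappa$ is invertible on $V_\lambda^\circ$.
\end{proposition}
\begin{proof}
Let $M\subset V_\lambda$ be the Weyl module over $\ZZ$. It is the direct sum of
its weight spaces, and $\kappa$ preserves the lattice $M^\circ$ in
$V_\lambda^\circ$. By (4) it suffices to show that $\Xi$ is invertible on
$(M/3M)^\circ$. The functor $V\mapsto V^\circ$ is exact and $\Xi$ commutes with
homomorphisms. So it suffices to treat $L(\mu)^\circ$ for each composition
factor $L(\mu)$ of $M/3M$, where $\mu$ is the highest weight.

By the linkage principle \cite[II.6.13]{Jantzen} the triple $(\mu_i-i)$ is
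congruent modulo $3$ to a permutation of $(\lambda_i-i)$. The congruence
$\mu\equiv(0,1,2)$ says that $\mu_i-i\equiv2$ for all $i$, a condition that is
invariant under permutations. Hence $\mu\not\equiv(0,1,2)\pmod3$.

Write $\mu=\mu^0+3\mu^1$ with $\mu^1$ dominant and
$\mu^0=(a+a'+c,\,a'+c,\,c)$ for $a,a',c\in\{0,1,2\}$. Steinberg's theorem
\cite[II.3.16--17]{Jantzen} says that $L(\mu)$ is the tensor product of
$L(\mu^0)$ and the Frobenius twist of $L(\mu^1)$. The weights of the second
factor are divisible by $3$. Moreover, $\Xi$ can be calculated modulo the
squares of the off-diagonal variables, and then the Frobenius image of $z$ is
the identity. It follows that $L(\mu)^\circ$, with its operator $\Xi$, is a
direct sum of copies of $L(\mu^0)^\circ$.

If $L(\mu^0)^\circ\neq0$, then $|\mu^0|$ is divisible by $3$, so $a=a'$. Then
$\mu^0$ is the highest weight of $N_{a,c}$, and $L(\mu^0)$ is a composition
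factor of $N_{a,c}\otimes\FF_3$. The case $(a,c)=(2,2)$ gives
$\mu^0=(6,4,2)\equiv(0,1,2)$, which we have excluded. In all other cases $\Xi$
is invertible on $N_{a,c}^\circ\otimes\FF_3$ by Lemma \ref{five}.
\end{proof}

\section{The theta kernel}\label{sec-kernel}
In this section we show that $\Theta$ is a theta kernel of level $K$. For the
Weil representation of unitary dual pairs we refer to \cite{Kudla,HKS}.

Let $W=M_3(F)$ with the Hermitian and alternating forms
$$
(x,y)=\sum_{i,j}x_{ij}\bar y_{ij},\qquad [x,y]=\Tr\big((x,y)/\delta\big).
$$
The lattice $\Lambda=M_3(O)$ is self-dual for the alternating form. The group
$H\times H$ acts on $W$ by $x\mapsto gxg'^{-1}$. Let $\ee=\ee_\infty\ee_f$ be the
character of $\Ad/\QQ$ with $\ee_\infty(x)=e^{2\pi ix}$. The Heisenberg
representation $\mathcal S=\mathcal S_\infty\otimes\mathcal S_f$ is given by
unitary operators $U(x)$ for $x\in W(\Ad)$ with
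$$
U(x)U(y)=\ee([x,y]/2)\,U(x+y).
$$
It carries the Weil representation $\omega$ of $H(\Ad)\times H(\Ad)$, which
satisfies $\omega(g,g')U(x)=U(gxg'^{-1})\omega(g,g')$. The theta distribution
is a non-zero functional $\vartheta$ on $\mathcal S$ that is invariant under
$U(x)$ for $x\in W$ and under $H(\QQ)\times H(\QQ)$.

The representation $\omega$ depends on a splitting character for each factor.
The second one plays no role. For the first we take $\chi$, and we recall what
this means. Let $H^\square$ be the unitary group of $F^3\oplus F^3$, with the
form negated on the second summand. Let $\mathcal P$ be the stabilizer of the
diagonal $\Delta$. The subspace
$$
\nabla=\{(-\rho x,\bar\rho x):x\in F^3\}
$$
is an isotropic complement of $\Delta$, and $O^3\oplus O^3$ is the sum of its
intersections with $\Delta$ and $\nabla$. The space
$\mathcal S\otimes\overline{\mathcal S}$ can be realized in the Schwartz
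functions on $\nabla(\Ad)^3$. The Weil representation $\omega^\square$ of
$H^\square$ is normalized by
$$
(\omega^\square(g)\varphi)(0)=\chi(\det g|_\Delta)\,
|\det g|_\Delta|_F^{3/2}\,\varphi(0)\qquad(g\in\mathcal P), \eqno(5)
$$
and one has $\omega^\square(g,1)=\omega(g,1)\otimes1$ for $g\in H$.

At infinity we use the Fock model. It has coherent states
$\beta_z\in\mathcal S_\infty$, holomorphic in $z\in M_3(\CC)$, that span a dense
subspace and satisfy
$$
\langle\beta_z,\beta_{z'}\rangle=e^{\gamma(z,z')},\qquad
U(x)\beta_z=e^{-\gamma(z+x/2,\,x)}\beta_{z+x}.
$$
If $\chi_\infty(z)=(z/|z|)^m$, the first factor $\UU(3)$ acts on the vacuum
$\beta_0$ by $\det^{(m+3)/2}$, see \cite{KK}. In our case $m=-r$, so
$$
\omega(g,g')\beta_z=\det(g)^{-t}\,\nu(g')\,\beta_{gzg'^{-1}} \eqno(6)
$$
with $\nu$ a unitary character.

At the finite places there is, up to a scalar, a unique vector
$\varphi^0=\otimes_p\varphi_p^0$ in $\mathcal S_f$ with
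$$
U(x)\varphi^0=\ee_f((x,x)/2)\,\varphi^0\qquad
\text{for $x\in\Lambda\otimes\hat\ZZ$.}
$$
These conditions are compatible because $\Tr(\alpha)\equiv\Tr(\alpha/\delta)$
modulo $2$ for $\alpha\in O$. Our test vector is
$$
\varphi=\otimes_p\varphi_p=U(-\xi1_3)\,\varphi^0\in\mathcal S_f .
$$
For $p\neq3$ the vector $\varphi_p$ is a multiple of $\varphi_p^0$.

\begin{lemma}\label{kernel}
The function $\vartheta(\beta_{bz}\otimes\varphi)$ is a non-zero multiple of
$\Theta(z)$.
\end{lemma}
\begin{proof}
Put $\vartheta^0(z)=\vartheta(\beta_z\otimes\varphi^0)$. For $x\in W$ the
invariance of $\vartheta$ under $U(x)$ gives
$$
\vartheta(\beta_z\otimes U(-x)\varphi^0)=
e^{-\gamma(z+x/2,\,x)}\,\vartheta^0(z+x). \eqno(7)
$$
The vectors $U(-x)\varphi^0$ span $\mathcal S_f$, so $\vartheta^0$ is not
identically zero. For $x\in\Lambda$ formula (7) says that $\vartheta^0$ has the
quasi-periodicity (3) in each of the nine variables. Hence it is a multiple of
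$\prod\sigma(z_{ij})$. Now take $x=\xi1_3$ in (7).
\end{proof}

We write $K_p^\square$ for the stabilizer of $O_p^3\oplus O_p^3$ in
$H^\square(\QQ_p)$.

\begin{lemma}\label{local}
The vector $\varphi$ has the following properties.
\begin{enumerate}
\item For $p\neq3$ the vector $\varphi_p\otimes\bar\varphi_p$ is fixed by
$K_p^\square$.
\item It is fixed by $K\times1$ and is an eigenvector of $1\times K$.
\item For $g\in H(\QQ_3)$ outside $K_3$ we have
$\langle\omega(g,1)\varphi_3,\varphi_3\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be any prime and $\Lambda_p=\Lambda\otimes\ZZ_p$. The line spanned by
$\varphi_p^0\otimes\bar\varphi_p^0$ is characterized by the fact that a pair
$x,y\in\Lambda_p$ acts on it by $\ee_p(((x,x)-(y,y))/2)$. This condition is
invariant under $K_p^\square$, so this group acts on the line by a character
$\epsilon_p$. The expression $(x,x)-(y,y)$ vanishes on $\Delta^3$ and on
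$\nabla^3$. Therefore the line is spanned by the characteristic function of a
lattice, which is non-zero at $0$. By (5) we find
$\epsilon_p(g)=\chi_p(\det g|_\Delta)$ on $\mathcal P\cap K_p^\square$. In
particular $\epsilon_p$ is trivial on the integral points of the unipotent
radical of $\mathcal P$. By conjugation in $K_p^\square$ the same holds for the
opposite unipotent radical.

For $p\neq3$ the character $\chi_p$ is unramified and these subgroups generate
$K_p^\square$. This proves the first statement.

The group $K\times K$ preserves the conditions that define $\varphi^0$, and it
fixes $\xi1_3$ modulo $\Lambda\otimes\hat\ZZ$. So $\varphi$ is an eigenvector,
and it remains to determine the character of $K_3\times1$. Let
$g=1+\delta B\in K_3$. The element $(g,1)$ of $K_3^\square$ is congruent to $1$
modulo $\delta$, so it has an integral triangular factorization with respect to
$\Delta\oplus\nabla$. Its block on $\Delta$ is $1-\bar\rho\delta B$, hence
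$\epsilon_3(g,1)=\chi_3(\det(1-\bar\rho\delta B))$. Since
$g\,\xi1_3=\xi1_3+B$ and $[\xi1_3,B]=-\Tr(\tr B)/3$, we get
$$
\omega(g,1)\varphi_3=\chi_3(\det(1-\bar\rho\delta B))\,
\ee_3(\Tr(\tr B)/6)\,\varphi_3 .
$$
Both factors depend only on $\tr B$ modulo $\delta$. So the character factors
through a group of order $3$ generated by the image of
$\tau=\mathrm{diag}(\rho,1,1)$. Let $\zeta$ be its value on $\tau$. We have
$\tau\in H(\QQ)$ and $\Theta(\tau z)=\rho^2\Theta(z)$. The invariance of
$\vartheta$ under $\tau$, together with (6) and Lemma \ref{kernel}, gives
$\rho^{-t}\rho^2\zeta=1$. As $t\equiv2\pmod3$, we find $\zeta=1$.

For the last statement note that $\varphi_3$ and $\omega(g,1)\varphi_3$ are both
eigenvectors of the $U(x)$ with $x\in\Lambda_3\cap g\Lambda_3$. If they are not
orthogonal, the eigenvalues agree. This means that $\xi(g-1)$ lies in the dual
lattice $\Lambda_3+g\Lambda_3$. Writing $\xi(g-1)=x+gy$ with
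$x,y\in\Lambda_3$, we obtain $g=(1+\delta x)(1-\delta y)^{-1}\in K_3$.
\end{proof}

\section{Central values}\label{sec-values}
We first recall the inner product formula. Let $\phi\in\mathcal S$ be finite
under $\UU(3)\times\UU(3)$. The theta lift of an automorphic form $f$ on $H$ is
$$
\theta(f)(g')=\int_{H(\QQ)\backslash H(\Ad)}
\vartheta(\omega(g,g')\phi)\,f(g)\,dg .
$$
The function $g\mapsto(\omega^\square(g)(\phi\otimes\bar\phi))(0)$ extends to a
standard section $\Phi_s$ of the representation of $H^\square(\Ad)$ unitarily
induced from the character $\chi|\cdot|_F^s$ of $\mathcal P$. Standard means
that $\Phi_s$ is independent of $s$ on
$(\UU(3)\times\UU(3))\prod_pK_p^\square$. We have
$\Phi_0(g,1)=\langle\omega(g,1)\phi,\phi\rangle$. For $f$ in an irreducible
representation $\pi$ and any automorphic form $f'$, the doubling integral
$$
Z(s)=\int_{H(\Ad)}\Phi_s(g,1)\,\langle\pi(g)f,f'\rangle\,dg
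$$
converges for large $\mathrm{Re}(s)$. It has a meromorphic continuation that is
holomorphic at $s=0$. The Siegel--Weil formula gives the Rallis inner product
formula
$$
\langle\theta(f),\theta(f')\rangle=c_0\,Z(0), \eqno(8)
$$
where $c_0\neq0$ depends only on the measures; see \cite{Ichino} and
\cite[Section 11]{GQT}. At a prime $p$ where all data are unramified, the
spherical section with value $1$ at the identity acts on the spherical vector
of $\pi_p$ by the scalar
$$
L_p(s+1/2,\pi\times\chi)\Big/\prod_{i=1}^3L_p(2s+i,\eta^i), \eqno(9)
$$
see \cite[Section 3]{Li}.

\begin{proposition}\label{formula}
There is a constant $C\neq0$, depending only on $\lambda$ and $r$, such that
for every automorphic representation $\pi$ of $H(\Ad)$ of type $\lambda$ we have
$$
\kappa^2v=C\,L(1/2,\pi\times\psi^r)\,v\qquad\text{for all $v\in V_\pi$.}
$$
\end{proposition}
\begin{proof}
Let $d=|\lambda|$. Let $\phi_\infty$ be the value at $z=1_3$ of the homogeneous
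part of degree $d$ of $z\mapsto\beta_{bz}$, and take
$\phi=\phi_\infty\otimes\varphi$. Fix a unit vector $w\in V_\lambda$. We apply
(8) to $f=f_{v,w}$ and $f'=f_{v',w}$ with $v\in V_\pi$ and
$v'\in V_\lambda^\circ$. Below, the $c_i$ are non-zero constants that do not
depend on $\pi$, $v$ and $v'$.

By Lemma \ref{classnumber} and the second statement of Lemma \ref{local}, the
integrals on the left side of (8) can be taken over $\UU(3)$. By (2), (6) and
Lemmas \ref{kernel} and \ref{selfadjoint} we have for $g'\in\UU(3)$
$$
\theta(f)(g')=c_1\,\nu(g')\int_{\UU(3)}\Theta_d(gg'^{-1})\,
\langle v,gw\rangle\,dg=c_2\,\nu(g')\,\langle\kappa v,g'w\rangle .
$$
By Schur orthogonality the left side of (8) is
$c_3\langle\kappa v,\kappa v'\rangle=c_3\langle\kappa^2v,v'\rangle$.

For the right side we calculate the action of
$\int\Phi_s(g,1)\pi(g)\,dg$ on $f$, one place at a time. At infinity
$\Phi_s(g,1)$ is independent of $s$, and by (6) it is a non-zero multiple of
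$\det(g)^{-t}(\tr g)^d$. This class function acts on
$\pi_\infty=V_\lambda^\vee\otimes\det^t$ by a scalar. The scalar is non-zero
because $V_\lambda$ occurs in $(\CC^3)^{\otimes d}$. At $p=3$ the function
$\Phi_s(g,1)$ is a non-zero constant times the characteristic function of $K_3$,
by Lemma \ref{local}. At the other primes the section is spherical by the same
lemma, and (9) applies. The product of the denominators in (9) over $p\neq3$ is
finite and non-zero at $s=0$. Hence
$Z(0)=c_4\,L(1/2,\pi\times\chi)\langle v,v'\rangle$. Since $v'$ is arbitrary,
the result follows.
\end{proof}

Propositions \ref{invertible} and \ref{formula} together give the following,
for genuine representations and lifts alike.

\begin{corollary}\label{definite}
If $\lambda\not\equiv(0,1,2)\pmod3$, then $L(1/2,\pi\times\psi^r)\neq0$ for
every automorphic representation $\pi$ of $H(\Ad)$ of type $\lambda$. The
quotient of two of these values is an algebraic number and a unit at all primes
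above $3$.
\end{corollary}

We now return to Picard modular forms and allow any odd $r$.

\begin{theorem}\label{main}
Let $f\in S_{j,k,l}$ be a genuine eigenform with $k\geq3$. Then
$$
L(1/2,f\times\psi^r)\neq0
$$
in each of the following cases:
\begin{enumerate}
\item $r\equiv1\pmod 6$ and $r>2(j-l)$, provided that
$(j,l)\not\equiv(2,1)\pmod 3$;
\item $r\equiv-1\pmod 6$ and $r<2(1-k-l)$, provided that
$(j,l)\not\equiv(2,0)\pmod 3$.
\end{enumerate}
In these cases the quotient of the central values of two genuine eigenforms in
$S_{j,k,l}$ is an algebraic number and a unit at all primes above $3$.
\end{theorem}
\begin{proof}
By Theorem \ref{transfer} and (1) there is an automorphic representation $\pi$
of $H(\Ad)$ with the same $L$-functions as $f$, with $\pi_f^K\neq0$, and such
that $\pi_\infty$ has highest weight $(j-1-l,\,-1-l,\,2-k-l)$.

In the first case put $t=(r-3)/2$. The representation
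$\pi_\infty^\vee\otimes\det^t$ has highest weight
$$
\lambda=(k-2,\,1,\,1-j)+(l+t)(1,1,1).
$$
The inequality for $r$ says that $\lambda_3\geq0$, so $\pi$ is of type
$\lambda$. If $\lambda\equiv(0,1,2)\pmod3$, the second entry gives $l\equiv1$
and the third gives $j\equiv2$. So Corollary \ref{definite} applies.

In the second case we use that the dual of $\Pi\otimes\psi^r$ is its Galois
conjugate, so that $L(s,\pi\times\psi^r)=L(s,\pi^\vee\times\psi^{-r})$. We apply
the corollary to $\pi^\vee$ and $-r$. Now $t=(-r-3)/2$ and
$$
\lambda=(j-1,\,-1,\,2-k)+(t-l)(1,1,1).
$$
Again $\lambda_3\geq0$, and $\lambda\equiv(0,1,2)\pmod 3$ would imply
$l\equiv0$ and $j\equiv2$.
\end{proof}

The two excluded classes are different. So the theorem gives an explicit
infinite set of twists with non-zero central value for every genuine eigenform.
For $l=0$ the first case is the statement made in the introduction. For
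scalar-valued forms the smallest twist gives the following.

\begin{corollary}
For every genuine scalar-valued eigenform $f$ of weight $k\geq3$ on
$\Gamma[\sqrt{-3}]$, and in particular on $\Gamma$, we have
$L(1/2,f\times\psi)\neq0$.
\end{corollary}

\section{A multiple zero in weight $(2,5)$}\label{sec-zero}
We finish by showing that the congruence conditions in Theorem \ref{main} are
needed. We call $\Pi$ \emph{tame} if its component at $\delta$ is a constituent
of a representation induced from three characters that are trivial on
$1+\delta O_3$.

\begin{lemma}\label{sign}
Let $f\in S_{j,k,l}$ be a genuine eigenform with tame base change. Let $r$ be a
positive integer prime to $6$ with $r>2(j-l)$. Then the sign of the functional
equation of $L(s,f\times\psi^r)$ is $+1$ for $r\equiv1\pmod 6$ and $-1$ for
$r\equiv5\pmod 6$.
\end{lemma}
\begin{proof}
We write $\varepsilon$ for root numbers and use the additive character
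$\ee\circ\Tr$. Then only the places $\infty$ and $\delta$ contribute. At
infinity the character $(z/|z|)^m$ has root number $i^{|m|}$. The character
$\psi^r_3$ has conductor $\delta^2$. So there is an element $y$ of valuation
$\pm3$ such that $\varepsilon(\mu\psi_3^r)=\mu(y)\varepsilon(\psi_3^r)$ for every
character $\mu$ that is trivial on $1+\delta O_3$, see
\cite[Lemme 4.16]{Deligne}. The characters $\mu\psi_3^r$ are ramified, so the
local root number of $\Pi\otimes\psi^r$ is the product of those of the three
inducing characters.

Put $n=n_1+n_2+n_3$, a multiple of $3$. The central character of $\Pi$ has
conductor dividing $3$, hence equals $\psi^{-2n}$. The character $\psi^6$ is
unramified and takes the value $-1$ on the ideal $(\delta)$. Since $r>2n_i$ for
all $i$, we obtain
$$
\varepsilon(\Pi\otimes\psi^r)=i^{-2n}(-1)^n\,\varepsilon(\psi^r)^3
=\varepsilon(\psi^r).
$$
The same rules give $\varepsilon(\psi^{r+6})=-i^6\varepsilon(\psi^r)
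=\varepsilon(\psi^r)$ and $\varepsilon(\psi^5)=-i^4\varepsilon(\psi^{-1})$.
Finally, $\varepsilon(\psi^{\pm1})=1$ is the sign of the Fermat cubic.
\end{proof}

\begin{proposition}\label{zero}
There is a genuine eigenform $f\in S_{2,5,1}$ such that $L(s,f\times\psi^7)$
has sign $+1$ and vanishes at $s=1/2$. The order of this zero is at least $2$.
\end{proposition}
\begin{proof}
Take $r=7$, so $t=2$, and $\lambda=(6,4,2)$. The representation $V_\lambda$ is a
summand of $N_{2,2}\otimes\CC$ and has $(5,5,2)$ as a weight. By Lemma
\ref{five} the space $V_\lambda^\circ$ is the sum of three lines, whose weights
are the permutations of $(5,5,2)$. If $c_A\neq0$ and the row sums of $A$ are at
most $5$, all off-diagonal entries of $A$ are $1$. So on each line $\kappa$ is
a multiple of $\Xi$, and we found $\Xi=0$ in the proof of Lemma \ref{five}. By
Proposition \ref{formula} we have $L(1/2,\pi\times\psi^7)=0$ for every $\pi$ of
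type $\lambda$. The infinitesimal character of such a $\pi$ is $(1,-2,-5)$.

A cyclic permutation matrix, viewed in $H(\QQ_3)$, normalizes $K_3$ and acts on
the forms $f_{v,w}$ through its natural action on $v$. It permutes the three
lines, so it has a fixed vector in some $V_\pi$. Together with $K_3$ it generates
a Sylow pro-$3$ subgroup of the stabilizer of $O_3^3$, that is, the pro-unipotent
radical of an Iwahori subgroup. A representation with a vector fixed by this
group is a constituent of a principal series induced from a character of depth
zero, see \cite{MP}. Local base change is compatible with parabolic induction.
So the base change $\Pi$ of this $\pi$ is tame.

Suppose that $\Pi$ is not cuspidal. Then it has a Hecke character $\mu$ as an
isobaric summand. This character is unramified outside $3$ and trivial on
$1+\delta O_3$, and $\mu_\infty=(z/\bar z)^{n_i}$ with $n_i\in\{1,-2,-5\}$. As
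$\rho\equiv1$ modulo $\delta$, its value on the principal id\`ele $\rho$ is
$\rho^{2n_i}\neq1$, a contradiction. So $\pi$ is genuine. By Theorem
\ref{transfer} and (1) it comes from an eigenform in $S_{2,5,1}$, and the sign is
$+1$ by Lemma \ref{sign}.
\end{proof}

\begin{remark}
We have not treated the twists with $r$ divisible by $3$ or with
$2(1-k-l)<r<2(j-l)$, nor the lifts that do not transfer to $H$. For
$\lambda\equiv(0,1,2)\pmod3$ we do not know whether there are further zeros. For
any given $\lambda$ in this class, Proposition \ref{formula} reduces the
question to the calculation of one integral determinant.
\end{remark}

\end{document}
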